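\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\len}{length}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Optimal bounds for the higher isomorphism numbers\\ of isoclinic $F$-crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dimension of the automorphism group of the level $m$ truncation of an isoclinic $F$-crystal $(M,\varphi)$ grows with $m$ until $m$ reaches the isomorphism number $n_M$. This growth is recorded by a partition whose largest part is $n_M$. For every prime $p$ and arbitrary Hodge slopes, we prove that among the partitions that occur there is a largest one in the dominance order, and we compute it. This gives the least possible dimension of the automorphism group at every level. The largest partition need not occur on every irreducible component of the isoclinic locus.
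\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. An $F$-crystal over $k$ can be recovered from a truncation of finite level, and the first level that suffices is its isomorphism number. Xiao \cite{X1} bounded this number for isoclinic $F$-crystals in terms of their Hodge slopes. Such a bound says nothing about the truncations of lower level. In this paper we prove an optimal estimate that covers all levels at once.

Write $W=W(k)$, $W_m=W/p^m$ and $K_0=W[1/p]$, with Frobenius $\sigma$ and valuation $v$. An \emph{$F$-crystal} $(M,\varphi)$ consists of a free $W$-module of finite rank $r$ and an injective $\sigma$-linear map $\varphi\colon M\to M$. Its \emph{Hodge slopes} $e_1\le\dots\le e_r$ are given by $M/\varphi(M)\cong\bigoplus W_{e_i}$. It is \emph{isoclinic} if it has only one Newton slope, which is then $\lambda=\frac1r\sum e_i$. The \emph{isomorphism number} $n_M$ is the least $n\ge0$ such that $(M,g\varphi)\cong(M,\varphi)$ for all $g\in\GL(M)$ with $g\equiv1\bmod p^n$.

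The endomorphisms of the level $m$ truncation are the reductions modulo $p^m$ of those $x\in\End(M)$ for which $\varphi x\varphi^{-1}-x\in p^m\End(M)$; see \cite[Section 2]{X2}. They form an algebraic group. We denote its dimension by $\gamma_M(m)$. This is also the dimension of the automorphism group of the truncation.

\begin{definition}
Let $(M,\varphi)$ be isoclinic and $j\ge1$. The \emph{$j$-th isomorphism number} $n_{M,j}$ is the least $m\ge0$ such that $\gamma_M(m+1)-\gamma_M(m)<j$.
\end{definition}

Proposition \ref{prop:H} shows that
\begin{equation}\label{eq:basic}
n_{M,1}=n_M,\qquad \gamma_M(m)=\sum_j\min\{m,n_{M,j}\},\qquad \sum_j n_{M,j}=D,
\end{equation}
where $D:=\sum_{i<l}(e_l-e_i)$. Multiplying $\varphi$ by a power of $p$ changes none of these numbers, and they vanish if all $e_i$ are equal. So we assume throughout that $e_1=0$ and $e:=e_r>0$.

For $p$-divisible groups of codimension $c>0$ and dimension $d>0$, Lau, Nicole and Vasiu \cite{LNV} proved the optimal bound $n_M\le\lfloor 2cd/(c+d)\rfloor$, which corrects a conjecture of Traverso. For isoclinic $F$-crystals, \cite[Theorem 1.2]{X1} states that
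\begin{equation}\label{eq:xiao}
n_M\le\lfloor l_1\lambda+l_2(e-\lambda)\rfloor,
\end{equation}
where $l_1$ and $l_2$ count the Hodge slopes below and above $\lambda$. Another bound, for isosimple $F$-crystals, is given in \cite{X3}. That $\gamma_M$ stabilizes exactly at $n_M$ in the non-ordinary case is due to Gabber and Vasiu \cite{GV} for $p$-divisible groups and to Xiao \cite{X2} in general. Ding and Xiao \cite{DX} computed $\gamma_M$ for $F$-cyclic $F$-crystals.

For $0\le q\le r$ put
\[\Delta_q=e_r+e_{r-1}+\dots+e_{r-q+1}-q\lambda .\]
These are the vertical distances between the Newton and Hodge polygons. They form a concave sequence, and $D=2\sum_q\Delta_q$. Let $d_1\ge\dots\ge d_{r-1}>0$ be the numbers $\Delta_1,\dots,\Delta_{r-1}$ in decreasing order. Set $N_0=0$ and
\[N_j=\max_{\pi\in S_j}\ \sum_{i=1}^j\lfloor d_i+d_{\pi(i)}\rfloor\qquad(1\le j\le r-1).\]
Since $\Delta_q+\Delta_{r-q}\in\Z$, we have $N_{r-1}=D$.

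\begin{theorem}\label{thm:main}
Fix a prime $p$ and Hodge slopes $e_1\le\dots\le e_r$ as above.
\begin{enumerate}
\item[(i)] Every isoclinic $F$-crystal over $k$ with these Hodge slopes satisfies
\[n_{M,1}+\dots+n_{M,j}\le N_j\qquad(1\le j\le r-1).\]
\item[(ii)] There is an isoclinic $F$-crystal over $k$ with these Hodge slopes for which all these inequalities are equalities.
\end{enumerate}
\end{theorem}

The first inequality reads $n_M\le\lfloor\sum_i|e_i-\lambda|\rfloor$, and it already implies \eqref{eq:xiao}. The full set of inequalities gives the optimal estimate at each level.

\begin{corollary}\label{cor:gamma}
For every $m\ge0$, the least value of $\gamma_M(m)$ among isoclinic $F$-crystals with the given Hodge slopes is
\[\min_{0\le j\le r-1}\,(D-N_j+jm).\]
This number is at least $\sum_q\min\{m,2\Delta_q\}$, with equality if $2\lambda\in\Z$.
\end{corollary}

For $p$-divisible groups, the method of \cite{LNV} is to deform to $a$-number at most one, by a theorem of Oort, and to compute there. This method is not available for general Hodge slopes: the isoclinic locus can have irreducible components on which the maximum is never attained (Example \ref{ex:component}). We therefore have to estimate on all components. We bound the numbers $n_{M,j}$ by the weights of a chain of lattices, use purity to show that generically this chain is described by a unimodal path, and prove a counting inequality for such paths. Part (ii) comes from a determinant whose terms cannot cancel. As in \cite[Theorem 1.2]{X1}, the crystals are isoclinic; we do not prove an analogue for other Newton polygons.

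\section{Preliminaries}

We write $x_+=\max\{x,0\}$. Sums over $q$ run over $1\le q\le r-1$ unless stated otherwise.

\subsection{A module that computes the isomorphism numbers}

Let $(M,\varphi)$ be isoclinic. Put $E=\End(M)$ and $\cE=E[1/p]$, and let $\varphi$ act on $\cE$ by conjugation. The operators $\varphi^q$, $q\in\Z$, form a bounded family on $\cE$. The lattice $E^\sharp=E\cap\varphi^{-1}(E)$ has colength $D$ in $E$. By \cite[Main Theorem A]{V2}, $n_M$ equals the level torsion, that is,
\begin{equation}\label{eq:level}
n_M=\min\{n\ge0 \mid p^n\varphi^q(E)\subset E\text{ for all }q\ge0\}.
\end{equation}

Let $\cR$ be the ring of series $\sum_{i\in\Z}a_i\tau^i$ with $a_i\in W$ and $a_i\to0$ as $i\to-\infty$, where $\tau a=\sigma(a)\tau$. It is $p$-adically complete and torsion free, and $\cR/p$ is a skew field. So the elementary divisor theorem holds over $\cR$. The functor $X\mapsto X_\cR=X\otimes_W\cR$ is exact and preserves lengths and finite intersections. Related cokernels occur in the study of Brauer groups \cite{GSY}, and skew polynomial matrices are used for them in \cite{U}.

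The rule $\varphi(x\otimes a)=\varphi(x)\otimes\tau a$ defines a \emph{linear} automorphism of the right $\cR$-module $\cE_\cR$. The map $L=1-\varphi$ has inverse $\sum_{q\ge0}\varphi^q$, and it is bijective on $X_\cR$ for every lattice $X$ with $\varphi(X)=X$. Define
\[H_M=E_\cR/L(E^\sharp_\cR).\]
An automorphism that preserves one lattice preserves the index of every lattice relative to it. Hence $\len H_M=D$. Since $L^{-1}(E_\cR)\cap E_\cR=E^\sharp_\cR$, we also have
\begin{equation}\label{eq:polar}
H_M\cong\bigl(L^{-1}(E_\cR)+E_\cR\bigr)/E_\cR .
\end{equation}

\begin{proposition}\label{prop:H}
We have $H_M\cong\bigoplus_j\cR/p^{n_{M,j}}$, and \eqref{eq:basic} holds. In particular $\len p^mH_M=D-\gamma_M(m)$.
\end{proposition}

\begin{proof}
If $x$ and $\varphi(x)-x$ lie in $p^mE$, then $x\in p^mE^\sharp$. So $\gamma_M(m)$ is the dimension of the kernel of $1-\varphi\colon E^\sharp/p^m\to E/p^m$. In bases this map is a square matrix $P$ over $W_m[\tau]$, with $\tau$ acting as $\sigma$. The same matrix presents $H_M/p^m$ over $\cR/p^m$.

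Call $u\in W_m[\tau]$ primitive if it is non-zero modulo $p$. Such a $u$ is a unit in $\cR/p^m$, and it acts on $W_m$ surjectively with finite kernel. Given $a$ and a primitive $u$, there are $a'$ and a primitive $u'$ with $au'=ua'$, and likewise on the other side. This holds in the Euclidean ring $k[\tau]$ and lifts by induction on $m$. Thus $P$ can be made diagonal by elementary operations and by multiplying rows and columns by primitive elements. These operations change neither the dimension of the kernel nor the length of the cokernel over $\cR/p^m$, and a diagonal entry $p^iu$ with $i\le m$ contributes $i$ to both. Hence $\gamma_M(m)=\len H_M/p^m$.

This identifies the elementary divisors of $H_M$ with the $p^{n_{M,j}}$. By \eqref{eq:level} and \eqref{eq:polar}, the largest one is $p^{n_M}$.
\end{proof}

\subsection{The isoclinic locus}

Let $G=\GL_r(W)$, and fix an integer $h$ that is large in terms of $r$ and $e$. Let $\cX\subset\Mat_r(W_h)$ be the image of $G\,\mathrm{diag}(p^{e_i})\,G$. It is an orbit of a connected algebraic group over $k$, hence an irreducible variety. A lift of $A\in\cX$ defines an $F$-crystal $(W^r,A\sigma)$. By \eqref{eq:xiao} we have $n_M\le re$ in the isoclinic case, so if one lift is isoclinic, then all lifts are isomorphic. Let $\cZ\subset\cX$ be the set of such $A$.

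\begin{lemma}\label{lem:family}
The set $\cZ$ is closed, and each of its irreducible components has codimension at most $\sum_q\lceil\Delta_q\rceil$ in $\cX$. For each $m$, the function $\gamma(m)$ is upper semicontinuous on $\cZ$.
\end{lemma}

\begin{proof}
Extending the Witt coordinates of the universal matrix by zeros gives an $F$-crystal over the perfection of $\cX$. The locus where its Newton polygon lies on or above a given polygon is closed \cite[Theorem 2.3.1]{K}. The purity theorem (\cite[Main Theorem B]{V1}, which strengthens \cite[Theorem 4.1]{dJO}) says that the Newton strata of an $F$-crystal over a reduced scheme are affine over the base. So in an irreducible closed subset of $\cX$, the locus of non-generic Newton polygon is empty or of pure codimension one.

Starting from $\cX$, we can therefore reach any component of $\cZ$ by steps of codimension one, each of which raises the generic Newton polygon. At each step a lattice point passes to the region strictly below the polygon. There are $\sum_q\lceil\Delta_q\rceil$ lattice points on or above the Hodge polygon and strictly below the line of slope $\lambda$. This proves the first assertion.

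For $m\ge re$ the function $\gamma(m)$ is constant. For $m\le re$, the pairs $(x,y)\in\Mat_r(W_h)^2$ with $A\sigma(x)=(x+p^my)A$ form a group scheme over $\cX$, whose fibre dimension is upper semicontinuous. The projection to $x$ has image $\{x \mid \varphi(x)-x\in p^mE\}/p^hE$, and the dimension of its kernel does not depend on $A$. So the fibre dimension is $\gamma(m)$ plus a constant.
\end{proof}

\section{Proof of Theorem \ref{thm:main}(i)}

\subsection{Heights and weights}

Let $V=M[1/p]$, and let $v_M$ be the valuation on $V$ defined by $M$. Put
\[w(y)=\min_{q\in\Z}\bigl(v_M(\varphi^qy)-q\lambda\bigr).\]
This is a valuation on the $K_0$-vector space $V$, with values in $\frac1r\Z$, and $w(\varphi y)=w(y)+\lambda$. By \eqref{eq:level}, the exponents of the elementary divisors of $\varphi^q$ differ by at most $n_M$, and their mean is $q\lambda$. So $v_M-re\le w\le v_M$.

For $0\le c\le e$ let $M_c=\varphi(M)+p^cM$. Then $M_0=M$, $M_e=\varphi(M)$ and $pM_c\subset M_{c+1}\subset M_c$. The length of $M_c/M_{c+1}$ is $\eta_c=\#\{i\mid e_i>c\}$, and
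\begin{equation}\label{eq:delta}
\Delta_q=\sum_{c=0}^{e-1}\min\{q,\eta_c\}-q\lambda .
\end{equation}

Any two valuations on $V$ have a common orthogonal basis \cite[\S1]{BT}. Apply this to $w$ and to a valuation whose balls are the $p^nM_c$ and $p^nM_{c+1}$. We get a $w$-orthogonal basis $b_1,\dots,b_r$ of $M_c$ and numbers $\epsilon_i\in\{0,1\}$ such that the $p^{\epsilon_i}b_i$ form a basis of $M_{c+1}$.

We call $x_i=w(b_i)$ the \emph{heights} of $M_c$. They do not depend on the orthogonal basis. We number them so that $x_1\le\dots\le x_r$, and among equal heights we put those with $\epsilon_i=0$ first. The heights of $M_{c+1}$ are the $x_i+\epsilon_i$, and those of $M_e$ exceed those of $M_0$ by $\lambda$. The $e$ lists $(x_i,\epsilon_i)_i$ form the \emph{diagram} of $M$. It is a variant of the semi-modules of \cite{dJO,Vi}.

To each triple $(c,i,l)$ with $\epsilon_i=1$ and $\epsilon_l=0$ in the $c$-th list we attach the \emph{weight} $x_i-x_l$. There are $\sum_c\eta_c(r-\eta_c)=D$ weights. Let $\Phi(\kappa)$ be the number of weights $\ge\kappa$, and $\Phi^+(\kappa)$ the number of weights $>\kappa$.

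Put $E_c=\End(M_c)$ and $\cE^\kappa=\{x\in\cE\mid w(xy)\ge w(y)+\kappa\text{ for all }y\}$. Then $\varphi(\cE^\kappa)=\cE^\kappa$ and $p\cE^\kappa=\cE^{\kappa+1}$. Inspecting matrix entries in the basis $(b_i)$ gives
\begin{equation}\label{eq:phi}
\Phi(\kappa)=\sum_{c=0}^{e-1}\len\frac{E_c\cap\cE^\kappa}{E_c\cap E_{c+1}\cap\cE^\kappa}.
\end{equation}

\begin{lemma}\label{lem:window}
The multiset of weights is stable under $x\mapsto-1-x$. If $m=\kappa+\kappa'+1$ is a non-negative integer, then
\[\len p^mH_M\le\Phi(\kappa)+\Phi^+(\kappa').\]
\end{lemma}

\begin{proof}
The multiset of all differences $x_i-x_l$ is the same for $M_0$ and $M_e$. So in the course of the $e$ steps, a difference moves from $x$ to $x+1$ as often as one moves from $x+1$ to $x$. These moves correspond to the weights $x$ and $-1-x$ respectively.

Define an automorphism of $\cE_\cR^{\,e}$ by
\[\mathbf L(y_0,\dots,y_{e-1})=(y_0-\varphi^{-1}y_{e-1},\ y_1-y_0,\ \dots,\ y_{e-1}-y_{e-2}).\]
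It is bijective on $(\cE^\kappa_\cR)^e$, because $1-\varphi^{-1}=-\varphi^{-1}L$ is bijective on $\cE^\kappa_\cR$. Let
\[H'=\bigoplus_c(E_c)_\cR\Big/\mathbf L\Bigl(\bigoplus_c(E_c\cap E_{c+1})_\cR\Bigr).\]
Since $E_0\cap E_e\subset E_c$ for all $c$, the map $x\mapsto(x,0,\dots,0)$ induces an injection $H_M\to H'$. Both modules have length $D$, so it is an isomorphism.

Let $H^\kappa\subset H'$ be the image of $\bigoplus_c(E_c\cap\cE^\kappa)_\cR$. The kernel of the map onto $H^\kappa$ is the image under $\mathbf L$ of $\bigoplus_c(E_c\cap E_{c+1}\cap\cE^\kappa)_\cR$. By \eqref{eq:phi}, $\len H^\kappa=\Phi(\kappa)$. As $p^mH^{\kappa-m}\subset H^\kappa$, we obtain
\[\len p^mH'\le\Phi(\kappa)+D-\Phi(-1-\kappa').\]
By the symmetry of the weights, $D-\Phi(-1-\kappa')=\Phi^+(\kappa')$.
\end{proof}

\subsection{Reduction to unimodal diagrams}

The arguments of this subsection are modelled on the study of dimensions and top-dimensional strata of affine Deligne--Lusztig varieties in \cite{Vi,HV,N}.

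After adding the $\epsilon_i$ to the list of heights of $M_c$, the pairs that are strictly out of order are exactly those with weight in $(-1,0)$. We sort the list again by adjacent transpositions, using one for each such pair.

\begin{lemma}\label{lem:tight}
We have $\Phi(0)\le\sum_q\lfloor\Delta_q\rfloor$. Suppose that equality holds. Then in the $e$ steps the transposition $(q,q+1)$ is used exactly once if $\Delta_q\notin\Z$, and never otherwise. Moreover $\Phi(\kappa)=\sum_q\lfloor\Delta_q-\kappa\rfloor$ for $-1<\kappa\le0$.
\end{lemma}

\begin{proof}
The sum of the first $q$ entries of the list increases in total by $q\lambda\equiv-\Delta_q\pmod\Z$. A transposition $(q,q+1)$ of weight $x$ changes this sum by $-1-x$, and all other changes are integers. So the weights of the transpositions $(q,q+1)$ add up to $\Delta_q$ modulo $\Z$.

It follows that the number $\rho$ of weights in $(-1,0)$ is at least the number $\rho_0$ of non-integral $\Delta_q$. By Lemma \ref{lem:window}, $D=2\Phi(0)+\rho$. Since $\Delta_q+\Delta_{r-q}\in\Z$, we also have $D=2\sum_q\lfloor\Delta_q\rfloor+\rho_0$. This gives the inequality. In the case of equality $\rho=\rho_0$, and the weights in $(-1,0)$ are the numbers $\Delta_q-\lceil\Delta_q\rceil$ with $\Delta_q\notin\Z$. The remaining assertions follow.
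\end{proof}

We call $M$ \emph{tight} if $\Phi(0)=\sum_q\lfloor\Delta_q\rfloor$.

\begin{lemma}\label{lem:dense}
The tight $F$-crystals are dense in $\cZ$.
\end{lemma}

\begin{proof}
The heights of $M_0$ lie in $\frac1r\Z\cap[-re,0]$, so there are finitely many diagrams. Fix one. Let $G_c\subset G$ be the group of matrices $(a_{il})$ with $v(a_{il})\ge x_l-x_i$, where the $x_i$ are the heights of $M_c$. Two sorted orthogonal bases of $M_c$ differ by an element of $G_c$, and $G_e=G_0$. Let $\omega_c$ be the monomial matrix that multiplies $b_i$ by $p^{\epsilon_i}$ and sorts the result. As $\varphi$ maps a sorted orthogonal basis of $M_0$ to one of $M_e$, every crystal with this diagram has a matrix in
\[Y=G_0\,\omega_0\,G_1\,\omega_1\cdots G_{e-1}\,\omega_{e-1}\,G_0 .\]

The groups $G_c$ and $G_c\cap\omega_cG_{c+1}\omega_c^{-1}$ are the unit groups of the orders $E_c\cap\cE^0$ and $E_c\cap E_{c+1}\cap\cE^0$. By \eqref{eq:phi},
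\[\dim Y/G_0\le\sum_c\dim G_c\omega_cG_{c+1}/G_{c+1}=\Phi(0).\]
For $A\in\cX$, the coset $AG$ has codimension $D$ in $\cX$, so $AG_0$ has codimension $D+\dim G/G_0$. Also $Y$ is stable under $\sigma$-conjugation by $G_0$. Therefore the $\sigma$-conjugates of $Y$ under $G$ meet $\cX$ in a constructible set of codimension at least $D-\Phi(0)$. If the diagram is not tight, this exceeds $D-\sum_q\lfloor\Delta_q\rfloor=\sum_q\lceil\Delta_q\rceil$. Now apply Lemma \ref{lem:family}.
\end{proof}

\begin{lemma}\label{lem:unimodal}
Let $M$ be tight. There are functions $X\colon\Z\to\mathbb R$ and $\epsilon\colon\Z\to\{0,1\}$ of period $re$, and integers $t_0<t_1<t_0+re$, with the following properties.
\begin{enumerate}
\item[(a)] $X(t+1)-X(t)=\epsilon(t)-\lambda/e$.
\item[(b)] For $0\le c<e$, the pairs $(X(t)+c\lambda/e,\ \epsilon(t))$ with $0\le t<re$ and $t\equiv c\bmod e$ are the pairs $(x_i,\epsilon_i)$ of the $c$-th list.
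\item[(c)] $X(t+e)\ge X(t)$ for $t_0\le t<t_1$, and $X(t+e)\le X(t)$ for $t_1\le t<t_0+re$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $0<q<r$ and $\Delta_q\in\Z$. We claim that $x_q=x_{q+1}$ for some $M_c$. Suppose not. Consider the graded module associated with $(V,w)$, over the graded ring associated with $(K_0,v)$. Let $U_c$ be the submodule generated by the leading terms of the $y\in M_c$ with $w(y)\le x_q$. The leading terms of the first $q$ vectors of any sorted orthogonal basis of $M_c$ form a basis of $U_c$. The transposition $(q,q+1)$ is never used, so $U_0=U_1=\dots=U_e=\varphi(U_0)$.

Let $(b_i)$ be the basis of $M_0$; its heights satisfy $x_q<x_{q+1}\le x_r\le0$. For $n\in\Z$ write $y=\varphi^nb_1=\sum a_ib_i$. For $i\le q$ we have $v(a_i)\ge w(y)-x_i>w(y)$. For $i>q$ we have $v(a_i)>w(y)-x_i\ge w(y)$, because the leading term of $y$ lies in $U_0$. Thus $v_M(\varphi^nb_1)-n\lambda>w(b_1)$ for all $n$. This contradicts the definition of $w$ and proves the claim.

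For each such $q$, insert one transposition $(q,q+1)$ at a moment when the two entries are equal. Now every adjacent transposition is used exactly once in the $e$ steps, so their product is an $r$-cycle. Repeat the process periodically, adding $\lambda$ to the heights in each period, and follow one entry. Let $X(t)+t\lambda/e$ be its height at time $t$, and let $\epsilon(t)$ be its increment. Then $X$ and $\epsilon$ have period $re$ and satisfy (a) and (b).

After the entry has moved from position $q$ to position $q+1<r$, the transposition $(q+1,q+2)$ occurs before $(q,q+1)$ recurs. The same holds downwards. So the entry stays in position $1$ for $e$ steps, rises monotonically to position $r$, stays there for $e$ steps, and falls monotonically. Let $t_0$ and $t_1$ be successive times of arrival at positions $1$ and $r$. Then (c) holds.
\end{proof}

\subsection{Counting the weights}

\begin{proposition}\label{prop:count}
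If $M$ is tight, then $\Phi(\kappa)\le\sum_q\lfloor\Delta_q-\kappa\rfloor_+$ for all $\kappa>-1$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:tight} we may assume that $\kappa>0$, and also that $\Phi(\kappa)>0$. We use Lemma \ref{lem:unimodal}. A \emph{class} is a residue class modulo $e$, and we call $t$ a \emph{one} or a \emph{zero} according to the value of $\epsilon(t)$. Thus $\Phi(\kappa)$ counts the pairs formed by a zero $s$ and a one $t$ in $[0,re)$ that lie in the same class and satisfy $X(t)-X(s)\ge\kappa$.

\medskip\noindent\emph{Step 1: normalization.}
Decrease $t_1$ until $X(t_1-1+e)>X(t_1-1)$. Then $t_1-1$ is a one and $t_1-1+e$ is a zero. On each class, $X$ rises from its minimum in $[t_0,t_0+e)$ to its maximum in $[t_1,t_1+e)$ and then falls. On some class it varies by at least $\kappa$. After translating $t$ and adding a constant to $X$, we may assume that this is the class of $0$, that $-e<t_0\le0$, and that $X(0)=0$. With $T=\lceil t_1/e\rceil$ we have
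\[X(qe)\ge0\text{ for all }q,\qquad X(Te)\ge\kappa,\qquad 0<T<r.\]
All these properties, together with (a), (c) and \eqref{eq:delta}, are preserved by the \emph{reflection} that replaces $X(t)$, $\epsilon(t)$, $\lambda$, $\Delta_q$, $t_0$, $t_1$, $T$ by
\[X(re-t),\quad 1-\epsilon(re-1-t),\quad e-\lambda,\quad \Delta_{r-q},\quad 1-e-t_0,\quad re-e+1-t_1,\quad r-T.\]

\medskip\noindent\emph{Step 2: inversions.}
An \emph{inversion} is a pair $(s,t)$ in one class, with $0\le s<t<re$, where $s$ is a zero and $t$ is a one. It is \emph{near} if
\begin{equation}\label{eq:near}
-\kappa-1<X(t)-X(s)<\kappa,
\end{equation}
and \emph{far} otherwise. The reflection preserves near inversions. A binary word with $\eta$ ones has $\sum_q(\min\{q,\eta\}-\#\{\text{ones among its first $q$ letters}\})$ inversions. By \eqref{eq:delta}, there are $\sum_q(\Delta_q-X(qe))$ inversions in all.

For $0<q<r$ consider $f(u)=\lfloor X(u)-X(u+qe)-\kappa\rfloor_+$ on $0\le u\le(r-q)e$. It starts at $0$ and ends at $\lfloor X((r-q)e)-\kappa\rfloor_+$. It rises by one at each pair counted by $\Phi(\kappa)$ with $s=t+qe$. It falls by one at each inversion with $t=s+qe$ and $X(t)-X(s)\le-\kappa-1$, and it has no other jumps. The remaining pairs counted by $\Phi(\kappa)$ are the remaining far inversions. Therefore
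\[\Phi(\kappa)=\sum_q\lfloor X(qe)-\kappa\rfloor_++\#\{\text{far inversions}\}.\]

Let $\ell_q$ be the number of terms less than $\kappa$ among $X(qe),X(qe)+1,\dots,\Delta_q-1$. The number of the other terms is $\lfloor\Delta_q-\kappa\rfloor_+-\lfloor X(qe)-\kappa\rfloor_+$. Since $\ell_T=0$, it suffices to prove
\begin{equation}\label{eq:goal}
\#\{\text{near inversions}\}\ \ge\ \sum_{q<T}\ell_q+\sum_{q>T}\ell_q .
\end{equation}

\medskip\noindent\emph{Step 3: distributing the right-hand side.}
For $S\subset[0,re)$ let $\eta_c(S)$ be the number of ones of class $c$ in $S$, and put
\[\Delta_q(S)=\sum_c\min\{q,\eta_c(S)\}-q\lambda .\]
This is concave in $q$ and non-decreasing in $S$. Moreover, for $q\le r$,
\begin{equation}\label{eq:gain}
\Delta_q(S)\ge X(u+qe)-X(u)\quad\text{if $[u,u+qe)$ lies in $S$ modulo $re$.}
\end{equation}
Enumerate $[0,re)$ by listing first $[0,t_1+e)$ in increasing order and then the rest in decreasing order. Let $S_t$ be the set of elements listed before $t$, and let $\eta(t)$ be the number of ones in $S_t$ of the same class as $t$. For a one $t$ put
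\[\ell(t)=\#\{q\mid \eta(t)<q<T,\ \ qe\le t,\ \ \Delta_q(S_t)<\kappa\}.\]
For $q<T$, the number $\Delta_q(S)$ rises from $X(qe)$ to $\Delta_q$ as $S$ grows from $[0,qe)$ to $[0,re)$. It rises by one exactly at the ones $t$ with $\eta(t)<q$. Hence $\sum_{q<T}\ell_q=\sum_t\ell(t)$. By reflection we get numbers $\ell'(s)$, indexed by the zeros, with $\sum_{q>T}\ell_q=\sum_s\ell'(s)$.

Call an inversion \emph{left} if $t<t_1+e$, \emph{right} if $s\ge t_1-1$, and \emph{mixed} otherwise. The reflection exchanges left and right. No inversion is both, because $t_1-1$ is a one.

\medskip\noindent\emph{Step 4: left and right inversions.}
Let $t<t_1+e$ be a one. On the part of its class in $[0,t]$, the function $X$ is non-decreasing. So the elements $s\in[0,t)$ of this class that satisfy \eqref{eq:near} are $t-e,\dots,t-\nu e$ for some $\nu\ge0$. If $\nu<q\le t/e$, then $\Delta_q(S_t)\ge\kappa$ by \eqref{eq:gain}. Thus $\ell(t)\le(\nu-\eta(t))_+$, which is at most the number of near inversions $(s,t)$.

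So the near left inversions account for all $\ell(t)$ with $t<t_1+e$. By reflection, the near right inversions account for all $\ell'(s)$ with $s\ge t_1-1$.

\medskip\noindent\emph{Step 5: mixed inversions.}
Fix a class, and consider only its elements in $[0,re)$. Suppose that it has $n$ ones $\ge t_1+e$ and $n'$ other ones, and that it has $z$ zeros $<t_1-1$ and $z'$ other zeros. Let $\mathcal N$ be its number of near mixed inversions. We must show that $\mathcal N\ge\Sigma+\Sigma'$, where $\Sigma$ is the sum of $\ell(t)$ over these $n$ ones and $\Sigma'$ is the sum of $\ell'(s)$ over these $z$ zeros.

Assume $n\ge1$. Let $t^*$ be the largest element of the class, and put $u_0=t^*-re$. Modulo $re$, the set $S_{t^*}$ is the interval $(u_0,t_1+e)$. It contains $[0,Te)$, so $\Delta_T(S_{t^*})\ge\kappa$. By concavity, the $q\in[1,T)$ with $\Delta_q(S_{t^*})<\kappa$ are $1,\dots,a$ for some $0\le a\le T-1$. By \eqref{eq:gain}:
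\begin{quote}
$(*)$ if $X$ gains at least $\kappa$ along an interval of length $qe$ inside $(u_0,t_1+e)$, then $q>a$.
\end{quote}
Let $u_1<\dots<u_{P+1}$ be the elements of the class in $[0,t_1+e)$. Then $P\ge T-1\ge a$, and $X$ is non-decreasing along them. On the class, $X$ is maximal at $u_{P+1}$ and minimal at $u_0$ or $u_1$.

We claim that for each one $t\ge t_1+e$ of the class, at least $a$ of the elements $s=u_1,\dots,u_P$ satisfy \eqref{eq:near}. Let $i\in[1,P]$ be the last index with $X(u_i)\le X(t)-\kappa$, and put $i=0$ if there is none. Let $l\in[1,P]$ be the first index with $X(u_l)\ge X(t)+\kappa+1$, and put $l=P+1$ if there is none. We need $l-i>a$.
\begin{itemize}
\item If $i=0$ and $l=P+1$, this follows from $P\ge a$.
\item If $i\ge1$, then $X(u_l)\ge X(t)$, and we apply $(*)$ to $[u_i,u_l)$.
\item If $i=0$ and $l\le P$, we apply $(*)$ to $[u_1,u_l)$ when the minimum is at $u_1$, and to $[u_0+1,u_l+1)$ when it is at $u_0$. Along the latter interval the gain is at least $X(u_l)-X(u_0)-1\ge\kappa$.
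\end{itemize}
This proves the claim.

Put $A=a-n'$. The zeros among $u_1,\dots,u_P$ are less than $t_1-1$. So each of the $n$ ones lies in at least $A$ near mixed inversions. The $i$-th of these ones in our enumeration has $\eta(t)=n'+i-1$ and $S_t\supset S_{t^*}$. Hence
\[\mathcal N\ge nA,\qquad \Sigma\le\sum_{i=1}^n(A-i+1)_+,\qquad A\le T-1-n'.\]
If $z\ge1$, the reflection gives an integer $B$ with
\[\mathcal N\ge zB,\qquad \Sigma'\le\sum_{l=1}^z(B-l+1)_+,\qquad B\le r-T-1-z'.\]

If $\Sigma=0$ or $\Sigma'=0$, we are done. Otherwise $1\le A\le z$ and $1\le B\le n$, because $\mathcal N\le nz$. Also $A+B\le n+z-2$, because $n+n'+z+z'=r$. By symmetry assume $A\ge B$. If $B<n$, then
\[\mathcal N-\Sigma\ge\sum_{i=0}^{n-1}\min\{A,i\}\ge\frac{B(B+1)}2\ge\Sigma'.\]
If $B=n$, then $\mathcal N=nz$. Our bounds for $\Sigma$ and $\Sigma'$ count the cells $(i,l)$ of an $n\times z$ rectangle with $i+l-1\le A$ and with $i+l-1\ge n+z-B$ respectively. These two sets are disjoint, so again $\mathcal N\ge\Sigma+\Sigma'$. This proves \eqref{eq:goal}.
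\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(i)}]
Fix $j$. Egerv\'ary's theorem \cite[Chapter 17]{S} gives integers $u_i,u'_l$ ($1\le i,l\le j$) with
\[u_i+u'_l\ge\lfloor d_i+d_l\rfloor\quad\text{and}\quad\sum_i(u_i+u'_i)=N_j.\]
Let $\alpha=\max_i(d_i-u_i)$. Then $u_i\ge\lceil d_i-\alpha\rceil$. Using an index at which the maximum is attained, we also get $u'_l\ge\lfloor d_l+\alpha\rfloor$.

Choose $\kappa\in(d_j-1,d_j]$ and $\kappa'\in[d_j-1,d_j)$ with $\kappa\equiv-\alpha$ and $\kappa'\equiv\alpha$ modulo $\Z$. Both exceed $-1$, and $m=\kappa+\kappa'+1$ is a non-negative integer. By Lemmas \ref{lem:family} and \ref{lem:dense} there is a tight $M'$ with $\gamma_{M'}(m)\le\gamma_M(m)$. Apply Lemma \ref{lem:window} to $M'$, and then Proposition \ref{prop:count} at $\kappa$ and just above $\kappa'$. By the choice of $\kappa$ and $\kappa'$, only $d_1,\dots,d_j$ contribute, and
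\[D-\gamma_M(m)\le\len p^mH_{M'}\le\sum_{i=1}^j\bigl(\lfloor d_i-\kappa\rfloor+\lceil d_i-\kappa'\rceil-1\bigr).\]
By \eqref{eq:basic},
\[\sum_{i=1}^jn_{M,i}\le jm+D-\gamma_M(m)\le\sum_{i=1}^j\bigl(\lfloor d_i+\alpha\rfloor+\lceil d_i-\alpha\rceil\bigr)\le N_j.\qedhere\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}(ii)}

We use crystals with a cyclic vector. They generalize the Dieudonn\'e modules of $a$-number one used in \cite{LNV}. For a $j\times j$ matrix $P$ over $\cR[1/p]$, put $Q(P)=(P\cR^j+\cR^j)/\cR^j$.

\begin{lemma}\label{lem:constant}
If $P$ involves no negative powers of $\tau$ and has constant term $B$, then $\len Q(P)\ge-v(\det B)$.
\end{lemma}

\begin{proof}
Define $Q^+$ like $Q(P)$, but over the subring $W[[\tau]]$. It is a finitely generated submodule of $(K_0/W)[[\tau]]^j$ that is killed by a power of $p$, and $Q(P)=Q^+[\tau^{-1}]$. Filter $Q^+$ by the kernels of the powers of $p$. The graded pieces embed in $k[[\tau]]^j$, so they are free over $k[[\tau]]$. Hence $\len_\cR Q(P)=\len_W(Q^+/Q^+\tau)$. Taking constant terms maps $Q^+/Q^+\tau$ onto $(BW^j+W^j)/W^j$, which has length at least $-v(\det B)$.
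\end{proof}

By concavity, the values $d_1,\dots,d_j$ are taken by $\Delta$ on an interval $I\subset[1,r-1]$ of $j$ integers. Call a permutation $\pi$ of $I$ \emph{optimal} if $\sum_{i\in I}\lfloor\Delta_i+\Delta_{\pi(i)}\rfloor=N_j$.

\begin{lemma}\label{lem:oneside}
There is an optimal $\pi$ such that either $i+\pi(i)\le r$ for all $i\in I$, or $i+\pi(i)\ge r$ for all $i\in I$.
\end{lemma}

\begin{proof}
Regard $\pi$ as the bijection $i\mapsto i'=r-\pi(i)$ from $I$ to $I'=r-I$. The fractional part of $\Delta_i+\Delta_{\pi(i)}$ is $\{(i'-i)\lambda\}$, and $\pi$ is optimal when the sum of these fractional parts is minimal. As $\{x+y\}\le\{x\}+\{y\}$, replacing two arrows $i\mapsto l\mapsto l'$ by $i\mapsto l'$ and $l\mapsto l$ does not increase the sum. So some optimal bijection fixes $I\cap I'$ pointwise. Since $I$ and $I'$ are intervals of equal length, it moves all other points in the same direction.
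\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:main}(ii)}]
Let $u=(u_1,\dots,u_{r-1})\in k^{r-1}$. Put $f_0=p^{r\lambda}$ and $f_i=p^{\lceil(r-i)\lambda\rceil}[u_i]$, where $[u_i]$ is the Teichm\"uller lift. Let $V$ be the isocrystal with basis $y_0,\dots,y_{r-1}$ in which $y_n=\varphi^ny_0$ and $y_r=\sum_{i<r}f_iy_i$. Put $\mu_i=\Delta_i+i\lambda\in\Z$ and $b_i=p^{-\mu_i}y_i$, and let $M$ be spanned by $b_0,\dots,b_{r-1}$. Then
\[\varphi(b_i)=p^{e_{r-i}}b_{i+1},\qquad b_r=b_0+\sum_{0<i<r}a_ib_i\quad\text{with }v(a_i)\ge\Delta_i .\]
So $M$ has the required Hodge slopes.

Let $w$ now be the valuation with orthogonal basis $b_0,\dots,b_{r-1}$ and $w(b_i)=-\Delta_i$. The basis $b_1,\dots,b_r$ is orthogonal too, with $w(b_r)=0$. It follows that $w(\varphi y)=w(y)+\lambda$ for all $y$. Thus $M$ is isoclinic.

Let $\xi\colon V\to K_0$ be the coefficient of $b_0$, and put $c_n=\xi(y_n)$. Then $v(c_n)\ge w(y_n)=n\lambda$. Let $z_n\in k$ be the residue of $p^{-\lceil n\lambda\rceil}c_n$. We have $c_0=1$, $c_r=p^{r\lambda}$, and $c_n=0$ for $0<n<r$. The recurrence $c_{n+r}=\sum_i\sigma^n(f_i)c_{n+i}$ gives, for $0<n<r$,
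\begin{align*}
z_{-n}&=-u_n^{p^{-n}}+(\text{a polynomial in $p$-power roots of }u_1,\dots,u_{n-1}),\\
z_{r+n}&=u_{r-n}^{p^n}+(\text{a polynomial in }u_{r-n+1},\dots,u_{r-1}).
\end{align*}
So both $u\mapsto(z_{-n})_{0<n<r}$ and $u\mapsto(z_{r+n})_{0<n<r}$ are Zariski continuous bijections of $k^{r-1}$.

Fix $j$, and let $i,l\in I$. Apply $L^{-1}$ to the element $\xi(\cdot)b_l$ of $E$, and then apply the linear form $x\mapsto\xi(xb_i)$, which is integral on $E$. The result is
\[\beta_{il}=p^{-\mu_i-\mu_l}\sum_{q\ge0}\sigma^q(c_{i-q})\,c_{l+q}\,\tau^q .\]
The terms with $q<i$ or $q<r-l$ vanish. By \eqref{eq:polar}, $Q(\beta)$ is a quotient of a submodule of $H_M$ with $j$ generators. Hence
\begin{equation}\label{eq:lower}
\len Q(\beta)\le n_{M,1}+\dots+n_{M,j}.
\end{equation}

Suppose that the first alternative of Lemma \ref{lem:oneside} holds. Multiply the $l$-th column of $\beta$ on the right by $\tau^{l-r}$. This does not change $Q(\beta)$, and it creates no negative powers of $\tau$. The new constant term $B$ has entries
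\[B_{il}=p^{r\lambda-\mu_i-\mu_l}\sigma^{r-l}(c_{i+l-r}).\]
Thus $p^{\lfloor\Delta_i+\Delta_l\rfloor}B_{il}$ lies in $W$ and has residue $z_{i+l-r}^{p^{r-l}}$. Therefore $p^{N_j}\det B$ lies in $W$ and has residue
\[\sum_\pi\operatorname{sgn}(\pi)\prod_{l\in I}z_{l+\pi(l)-r}^{\,p^{r-l}},\]
where $\pi$ runs over the non-empty set of optimal permutations with $l+\pi(l)\le r$ for all $l$. Distinct $\pi$ give distinct monomials in $z_{-1},\dots,z_{1-r}$. Indeed, the base $p$ digits of the exponent of $z_{-n}$ determine the $l$ with $\pi(l)=r-l-n$, and the remaining $l$ have $\pi(l)=r-l$. So $v(\det B)=-N_j$ for $u$ in a non-empty open subset of $k^{r-1}$.

Under the second alternative, multiply the $i$-th row on the left by $\tau^{-i}$ instead. The constant term has entries $p^{-\mu_i-\mu_l}\sigma^{-i}(c_{i+l})$, and the corresponding residues are $z_{i+l}^{p^{-i}}$. The same argument applies with the variables $z_{r+1},\dots,z_{2r-1}$.

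Choose $u$ in the intersection of these open sets for $j=1,\dots,r-1$. Lemma \ref{lem:constant} and \eqref{eq:lower} give $n_{M,1}+\dots+n_{M,j}\ge N_j$ for all $j$. By part (i), equality holds.
\end{proof}

\section{Applications}

\begin{proof}[\textbf{Proof of Corollary \ref{cor:gamma}}]
By \eqref{eq:basic},
\[D-\gamma_M(m)=\max_{j\ge0}\,(n_{M,1}+\dots+n_{M,j}-jm).\]
Every partial sum is at most $D=N_{r-1}$. So by Theorem \ref{thm:main} the largest possible value of this expression is $\max_{j\le r-1}(N_j-jm)$. Finally $N_j\le2(d_1+\dots+d_j)$, with equality if $2\lambda\in\Z$, and
\[\max_j\bigl(2(d_1+\dots+d_j)-jm\bigr)=D-\sum_q\min\{m,2\Delta_q\}.\qedhere\]
\end{proof}

\begin{example}
For the Hodge slopes $(0,1,5)$, the largest partition is $(6,4)$. Here \eqref{eq:xiao} gives $n_M\le7$, and the bound $n_M\le6$ is stated in \cite[Example 3.7]{X1}. For the Hodge slopes $(0,1,\dots,r-1)$, the parts of the largest partition are the numbers $q(r-q)$ with $0<q<r$. The optimal bound for $n_M$ is then $\lfloor r^2/4\rfloor$, while \eqref{eq:xiao} gives $(r-1)\lfloor r/2\rfloor$.
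\end{example}

\begin{example}
The integer parts in $N_j$ cannot be moved outside the sum. For the Hodge slopes $(0,1,1,1,1,1,1,3)$ we have $d_i=2-i/8$ and $N_j=3j$. Thus $N_4=12$, whereas $\lfloor2(d_1+\dots+d_4)\rfloor=13$.
\end{example}

\begin{example}\label{ex:component}
For the Hodge slopes $(0,0,2,2)$, the largest partition is $(4,2,2)$. Consider the locus in $\cX$ where the kernel of $\varphi$ modulo $p$ equals its image. It is closed and irreducible of codimension $4$. Each of its points has, in a suitable basis $b_1,\dots,b_4$, a matrix
\[\begin{pmatrix}pU&C\\ p^2C'&pU'\end{pmatrix}\]
with integral $2\times2$ blocks and $C$ invertible. The lower left block is divisible by $p^2$ because $e_3=2$.

The lattice $M'=\langle b_1,b_2,pb_3,pb_4\rangle$ satisfies $\varphi(M')=pM'$ and $pM\subset M'\subset M$. So $M$ is isoclinic, and $n_M\le2$ by \eqref{eq:level}. By Lemma \ref{lem:tight} and the proof of Lemma \ref{lem:dense}, $\cZ$ has codimension at least $\sum_q\lceil\Delta_q\rceil=4$. Our locus is therefore a whole irreducible component of $\cZ$ on which $n_M\le2$, although the maximum on $\cZ$ is $4$.
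\end{example}

\end{document}
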